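\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\eps\varepsilon
\newcommand\pa\partial
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cH{\mathcal H}
\newcommand\cW{\mathcal W}
\newcommand\bbB{\mathbb B}
\newcommand\bbR{\mathbb R}
\newcommand\bN{\mathbf N}
\newcommand\CIc{\mathcal C^\infty_c}
\newcommand\CIP{\mathcal C^\infty_\Phi}
\newcommand\ang[1]{\langle #1\rangle}
\renewcommand\hat{\widehat}

\begin{document}
\title{An elementary approach to Hodge theory on non-Witt spaces}
\author{Claude}
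\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Albin, Leichtnam, Mazzeo and Piazza that the de Rham operator of a stratified pseudomanifold, with the ideal boundary conditions of a mezzoperversity, is self-adjoint with compact resolvent, and that its null space computes a cohomology which does not depend on the metric. The proof works at arbitrary depth and under the original scaling hypothesis. It replaces the pseudodifferential parametrix with a difference quotient estimate along the strata and Hardy's inequality across them.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\hat X$ be a compact stratified pseudomanifold whose regular part $X$ carries an iterated incomplete edge (iie) metric. The exterior derivative on $L^2$ forms may have many closed extensions, and the ambiguity comes from the middle degree cohomology of the links. At an isolated conic point Cheeger \cite{C1} removed it by selecting a subspace of this cohomology. Albin, Leichtnam, Mazzeo and Piazza \cite{ALMP} carried this out at arbitrary depth. They select a flat subbundle $W$ of the middle cohomology of the links over each singular stratum, and call the collection $\cW$ of these bundles a \emph{mezzoperversity}. A form satisfies the \emph{Cheeger ideal boundary conditions} if at each stratum
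\[
u\sim x^{-f/2}(\alpha+dx\wedge\beta),\qquad \alpha\text{ valued in }W,\quad\beta\text{ valued in }W^\perp ,
\]
where $x$ is the radial variable and $f$ is the dimension of the link. This defines a domain $\cD_\cW(d+\delta)$. Our purpose is to give an elementary proof of their main theorem, in the following form. All terms are defined in \S\ref{sec:bc}.

\begin{mainthm}\label{thm:main}
A mezzoperversity $\cW$ on $\hat X$ determines a closed extension $d_\cW$ of $d$. Its domain $\cD_\cW(d)$ is a Hilbert complex. This complex, and hence its cohomology $\mathrm H^*_\cW(\hat X)$, is the same for all iie metrics.
\begin{itemize}
\item[(i)] For every iie metric, $D=d_\cW+d_\cW^*$ is self-adjoint with compact resolvent. The complex is Fredholm, and with $\cH^*_\cW(\hat X)=\ker D$ we have
\[
L^2=\cH^*_\cW(\hat X)\oplus d\,\cD(D)\oplus\delta\,\cD(D),\qquad \cH^*_\cW(\hat X)\cong\mathrm H^*_\cW(\hat X).
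\]
\item[(ii)] If the metric is suitably scaled, then $\cD(D)=\cD_\cW(d+\delta)$, and $\cD_\cW(d)$ is the closure of this space in the graph norm of $d$.
\end{itemize}
\end{mainthm}

The proof in \cite{ALMP}, surveyed in \cite{A}, starts from the maximal domain of $d+\delta$. It obtains expansions by the Mellin transform, inverts the normal operator in an operator-valued edge calculus, and uses that calculus to produce a core and a parametrix. The complex is recovered at the end. The source of the difficulty is that the link metric, and with it the domain of the link operator, varies along the stratum, while the coefficients $\alpha,\beta$ are only distributions.

We proceed in the opposite order. We first write down the complex by local generators, so that metric independence and the self-adjointness of $D$ come for free. In a chart, translation along the stratum does not commute with $d+\delta$. It does preserve the complex, because $W$ is flat, and it is chain homotopic to the identity. This alone shows that elements of $\cD(D)$ have a full derivative along the stratum (Lemma \ref{lem:tan}). They can therefore be studied one cone at a time, by ordinary differential equations (Proposition \ref{prop:cone}). The result is an expansion with $L^2$ coefficients and an $L^2$ remainder. Its uniformity gives (i), and an integration by parts against eigenforms gives (ii). No analytic result about singular spaces is quoted. The outside tools are interior elliptic regularity, Rellich's lemma and basic Hilbert space theory.

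Several of the ingredients have a history. Hilbert complexes and their products are due to Br\"uning and Lesch \cite{BL}. \'Alvarez L\'opez and Calaza \cite{AC} used them to prove discreteness at arbitrary depth for the minimal and maximal complexes. Hartmann, Lesch and Vertman \cite{HLV} determined the domain of $d+\delta$ without microlocal methods, under a spectral Witt condition. These two papers are the closest to this one in spirit, but neither treats mezzoperversities. Our generators imitate the truncation at $W$ in the sheaf-theoretic construction of \cite{ABLMP}. The separation of variables on a cone is Cheeger's \cite{C1,C2}, as is the device of integrating by parts along a well-chosen sequence of radii. The one-dimensional estimates are of the kind used by Br\"uning and Seeley \cite{BS}. Lemma \ref{lem:tan} is Nirenberg's method of difference quotients, which was applied to Maxwell systems at a smooth boundary by Weber \cite{W} and by Kuhn and Pauly \cite{KP}. What we add is the observation that this method still works at a singular stratum once the boundary condition is imposed on the complex, and that it makes a parametrix unnecessary.

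\section{Ideal boundary conditions}\label{sec:bc}

\subsection{Distinguished neighborhoods}
We use the geometric framework of \cite[\S\S2--3]{ALMP0}. A stratified space $\hat X$ has a resolution $\widetilde X$, a manifold with corners whose boundary hypersurfaces are fibered by links. The smooth functions on $\widetilde X$ that are constant on these fibers form an algebra $\CIP$. It contains partitions of unity on $\hat X$, and its elements have locally bounded differential for any iie metric. Any two iie metrics are locally quasi-isometric.

Forms are real and live on $X$, but the words `local' and `support' refer to $\hat X$. A \emph{graph limit} is a limit in the norm $\|u\|+\|du\|$. We write $\hat X_k$ for the open union of the strata of depth at most $k$.

A distinguished neighborhood, or \emph{chart}, at a point $q$ of a singular stratum $Y$ is an open set $U\cong\bbB\times C(Z)$ with resolution $O\times\widetilde Z$, where
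\[
O=\bbB_y\times[0,r)_x,\qquad r\le1 .
\]
Here $\bbB\subseteq\bbR^h$ is a bounded convex open neighborhood of $0$, and the link $Z$ is compact, of dimension $f$ and of smaller depth. Thus $U\setminus Y=O^\circ\times Z$, with $O^\circ=O\cap\{x>0\}$. We count coordinate balls in $X$ as charts too. Two features of charts will be used.
\begin{itemize}
\item[(G1)] The product of $O^\circ$ with a chart of $Z$ is a chart.
\item[(G2)] Let $U'$ be another chart at $q$. After shrinking $O$, the projection of $U'$ to its link is a smooth map $F:O\times\widetilde Z\to\widetilde Z'$ whose restrictions $F_p$, $p\in O$, are stratified diffeomorphisms. In particular the $F_p$ are uniform quasi-isometries, and $F$ has bounded differential for the \emph{cylindrical} metric $dx^2+|dy|^2+g_Z$.
\end{itemize}

A rigid iie metric has the form $dx^2+\phi^*g_Y+x^2g_Z$ near $Y$, where $g_Z$ is a tensor on the bundle of links that restricts to an iie metric $g_Z(y)$ on each fiber. Trivializing this bundle, we get a chart in which
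\begin{equation}\label{eq:metric}
g=g_1+xE,\qquad g_1=dx^2+g_Y(y)+x^2g_Z(y).
\end{equation}
Here $g$ and $g_1$ are quasi-isometric to $g_0=dx^2+|dy|^2+x^2g_Z(0)$, and $g_1$, $E$ and all their $y$-derivatives are $g_0$-bounded. The term $xE$ accounts for the connection on the bundle of links. We call such a chart \emph{adapted}. All we require of an iie metric, recursively, is that each singular point have an adapted chart.

Let $\bN$ denote the vertical degree. In a chart we write
\begin{equation}\label{eq:ab}
u=x^{\bN-f/2}a+dx\wedge x^{\bN-f/2}b
\end{equation}
and identify $u$ with the pair $(a,b)$ of functions of $(x,y)$ with values in $\Lambda^*\bbR^h\otimes L^2\Lambda^*(Z)$. The squared $L^2$ norm for $g_1$ is then $\iint(\|a\|_y^2+\|b\|_y^2)\,dx\,dy$, for a smooth family of equivalent inner products $\ang{\cdot,\cdot}_y$.

We write $H^m_y$ for the Sobolev space in $y$ alone, with values in $L^2$ of the other variables. For $0<\eps\le r/2$ we write $\|\cdot\|_{x<\eps}$ for the $L^2$ norm over $\{x<\eps\}$. Finally $\rho_\eps=\rho(x/\eps)$, where $\rho$ is smooth, vanishes on $[0,\frac12]$ and equals one on $[1,\infty)$.

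\subsection{The domain of the exterior derivative}
We define mezzoperversities, and a sheaf of forms $\cE$ attached to each, by induction on the depth. The spaces need not be compact, and the construction is compatible with restriction to open sets and with stratified diffeomorphisms. For compact $\hat X$ we set
\[
\cD_\cW(d)=\cE(\hat X).
\]
At depth zero, $\cE$ consists of the forms with $u,du\in L^2_{\mathrm{loc}}$, and the `elementary forms' in a chart are the smooth compactly supported ones. Proposition \ref{prop:sheaf} below then holds by mollification.

From now on $\hat X$ has depth $k$. \emph{We assume Proposition \ref{prop:sheaf} and Theorem \ref{thm:main} at all smaller depths.} Fix a mezzoperversity on $\hat X_{k-1}$ and a chart $U$ at a stratum $Y$ of depth $k$. Since $O^\circ$ is convex, flat subbundles over the strata of $O^\circ\times Z$ are constant along $O^\circ$. So, stratum by stratum, the mezzoperversity on $U\setminus Y$ is pulled back from one on $Z$. Let $(d_Z,\cD_Z)$ be the corresponding complex on $Z$.

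\begin{lemma}\label{lem:prod}
A form with compact support in $U\setminus Y$ is a section of $\cE$ if and only if it is a graph limit of finite sums of forms $\eta\wedge\omega$, with $\eta\in\CIc(O^\circ;\Lambda^*)$ and $\omega\in\cD_Z$.
\end{lemma}

\begin{proof}
By a partition of unity on $Z$, we may assume that the form is supported in $O^\circ\times V$ for a chart $V$ of $Z$. Apply Proposition \ref{prop:sheaf} to $O^\circ\times V$ and to $V$. The first condition says that the form is a limit of sums of elementary forms $\eta''\wedge\omega'$ of the product chart. The second says the same with each $\eta''$ a product $\eta\wedge\eta'$. These are equivalent, because sums of products are $\mathcal C^1$-dense, with control of supports.
\end{proof}

\begin{lemma}\label{lem:change}
In the situation of {\rm(G2)}, each $F_p^*$ maps $\cD_{Z'}$ to $\cD_Z$, and the induced map in cohomology is independent of $p$. If $\omega\in\cD_{Z'}$ is closed of degree $m$, then
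\[
F^*\omega=\omega_0+\gamma+d\gamma',\qquad d\gamma=0 .
\]
Here $\omega_0\in\cD_Z$ represents $[F_p^*\omega]$, and $\gamma,\gamma'$ are sections of $\cE$ over $U\setminus Y$ of vertical degree less than $m$. The forms $\gamma,\gamma',d\gamma'$ are square integrable for the cylindrical metric.
\end{lemma}

\begin{proof}
Let $\omega\in\cD_{Z'}$. By Lemma \ref{lem:prod} for $U'$, the form $F^*\omega$ is a section of $\cE$ over $U\setminus Y$. By the same lemma for $U$, its purely vertical component $p\mapsto F_p^*\omega$ lies in $L^2_{\mathrm{loc}}(O^\circ;\cD_Z)$. This component is continuous on $O$ in the graph norm, so it lies in $\cD_Z$ for every $p$.

Fix an iie metric on $Z$. Theorem \ref{thm:main} for $Z$ provides the harmonic projection $\Pi$, of finite rank, and the bounded operator $G=d_Z^*\Delta_Z^{-1}(1-\Pi)$. Let them act on the factor $Z$, with $G(\eta\wedge\omega)=(-1)^{\deg\eta}\eta\wedge G\omega$. The identities
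\[
d\Pi=\Pi d,\qquad 1-\Pi=dG+Gd
\]
hold on products. By Lemma \ref{lem:prod}, $\Pi$ and $G$ preserve the sections of $\cE$ over $U\setminus Y$, and the identities hold on these sections.

If $\omega$ is closed, it follows that $F^*\omega=\Pi F^*\omega+d\gamma'$ with $\gamma'=GF^*\omega$. Moreover $\Pi F^*\omega=\sum\theta_j\wedge\psi_j$, where the $\psi_j$ are a homogeneous basis of harmonic forms and the $\theta_j$ are closed forms on $O^\circ$. The $\theta_j$ of degree zero are constants. Let $\omega_0$ be the sum of those terms and $\gamma$ the sum of the others. Then $\Pi F_p^*\omega=\omega_0$ for almost every $p$, hence for every $p$. The integrability follows from (G2).
\end{proof}

Thus the groups $\mathrm H^{f/2}_\cW(Z_y)$, which we take to be zero for $f$ odd, form a flat bundle over $Y$, and each chart gives a flat trivialization. This is the flat structure of \cite[\S1]{ALMP}: a closed form pulled back from $Z$ is closed on the total space, so its class is parallel for the connection induced by $d$.

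\begin{definition}
A \textbf{mezzoperversity} on $\hat X$ consists of one on $\hat X_{k-1}$ and a flat subbundle $W$ of this bundle over each stratum of depth $k$. In a chart, $W$ is a fixed subspace of $\mathrm H^{f/2}_\cW(Z)$.

A form $\eta\wedge\omega$, with $\eta\in\CIc(O;\Lambda^*)$ and $\omega\in\cD_Z$, is \textbf{elementary} if either $\eta$ vanishes near $x=0$, or $\omega$ is closed of degree $f/2$ and $[\omega]\in W$. We denote by $\cE_c(U)$ the space of forms with compact support in $U$ that are graph limits of finite sums of elementary forms.
\end{definition}

\begin{proposition}\label{prop:sheaf}
There is a unique sheaf $\cE$ of $\CIP$-modules of forms whose sections with compact support in any chart $U$ are the elements of $\cE_c(U)$. It is preserved by $d$ and by local graph limits.
\end{proposition}

\begin{proof}
Let $U$ be a chart at a stratum $Y$ of depth $k$. The differential of an elementary form is a sum of elementary forms, so $d$ preserves $\cE_c(U)$. By Lemma \ref{lem:prod}, elements of $\cE_c(U)$ are sections of $\cE$ off $Y$. Conversely, if $u$ has compact support in $U$ and is a section of $\cE$ off $Y$, then
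\begin{equation}\label{eq:crit}
u\in xL^2,\ du\in L^2\ \Longrightarrow\ u\in\cE_c(U).
\end{equation}
Indeed, $\rho_\eps u\in\cE_c(U)$ and $\|d\rho_\eps\wedge u\|\le C\|u/x\|_{x<\eps}\to0$.

Any $\chi\in\CIP$ equals $\chi_0(y)+O(x)$ with $\chi_0$ smooth. If $u$ is elementary then so is $\chi_0u$, and \eqref{eq:crit} applies to $(\chi-\chi_0)u$. Hence $\cE_c(U)$ is preserved by $\chi$, and also by $d\chi\wedge{}=[d,\chi]$.

Now let $U\subseteq U'$ be as in (G2) and let $\chi\in\CIc(O)$. We claim that $\chi\,\cE_c(U')\subseteq\cE_c(U)$. It suffices to treat an elementary form $\eta'\wedge\omega$ of $U'$. If $\eta'$ vanishes near $Y$, use Lemma \ref{lem:prod}. Otherwise, since $\eta'$ is a sum of products of functions in $\CIP$ and their differentials, we need only show that $\chi F^*\omega\in\cE_c(U)$. Apply Lemma \ref{lem:change} with $m=f/2$. The form $\chi\omega_0$ is elementary. By \eqref{eq:ab} and the bound on the vertical degrees, $\gamma,\gamma'\in xL^2$ and $d\gamma'\in L^2$. So \eqref{eq:crit} applies to all cut-offs of $\gamma$ and $\gamma'$, and the claim follows.

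Define $\cE$ to consist of the forms that are sections of the sheaf already defined on $\hat X_{k-1}$, and that agree near each point of depth $k$ with an element of $\cE_c(U)$. By the claim, this does not depend on the chart $U$ at that point. The remaining assertions follow by a partition of unity.
\end{proof}

For compact $\hat X$, the graded space $\cD_\cW(d)$ contains $\CIc(X;\Lambda^*)$, is closed in the graph norm, and is preserved by $d$. It is therefore a Hilbert complex. Its definition involves only the quasi-isometry class of the metric. This proves the opening assertions of Theorem \ref{thm:main}.

\subsection{The domain of the de Rham operator}
For the rest of the paper $\hat X$ is compact, with an iie metric $g$ and a mezzoperversity $\cW$. In an adapted chart at any singular stratum, let $W_y$ be the space of $g_Z(y)$-harmonic representatives of $W$. Let $W_y^\perp$ be its orthogonal complement among the harmonic forms of degree $f/2$. These spaces vary smoothly with $y$. Indeed, the orthogonal projection onto a fixed closed subspace depends smoothly on the inner product, and this applies to the exact forms, to the closed forms with class in $W$, and to all closed forms.

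An $L^2$ form $u=(a,b)$ with compact support in $U$ has \emph{Cauchy data} $(\alpha,\beta)$ if
\begin{equation}\label{eq:cauchy}
(a,b)-(\alpha,\beta)\in x^\theta H^{-1}_y\quad\text{for all }\theta<1,
\end{equation}
where $\alpha,\beta$ are forms on $\bbB$ of class $H^{-1/2}$, independent of $x$, with values in the bundle of harmonic forms of degree $f/2$. The Cauchy data are unique. This is the expansion of \cite[Corollary 3.2]{ALMP}, with the factor $x^{-f/2}$ absorbed into \eqref{eq:ab}.

\begin{definition}
The domain $\cD_\cW(d+\delta)$ consists of the $u\in L^2$ with $(d+\delta)u\in L^2$ that satisfy the following condition. Each singular point has an adapted chart and a function $\chi\in\CIc(O)$, equal to one near the point, such that $\chi u$ has Cauchy data with $\alpha$ valued in $W$ and $\beta$ valued in $W^\perp$.
\end{definition}

In \cite{ALMP} these conditions are imposed one stratum at a time, and at each step the Cauchy data are shown to exist automatically. The forms that survive all of the steps are those just described, and we shall not need the existence statement. For suitably scaled metrics our proof also shows that requiring the condition for all adapted charts and all $\chi$ gives the same domain.

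Finally, as in \cite[Lemma 3.1]{ALMP}, $g$ is \textbf{suitably scaled} if on every link (and on links of links) the nonzero eigenvalues $\mu^2$ of the Laplacian on $j$-forms satisfy
\begin{equation}\label{eq:scaled}
\mu^2>\tfrac34\ \text{ if $f$ is even and }|j-\tfrac f2|\le1,\qquad
\mu^2\ge1\ \text{ if }|j-\tfrac f2|=\tfrac12 .
\end{equation}
By Theorem \ref{thm:main}(ii) at smaller depth, our Laplacians and harmonic forms on the links are then the ones defined by Cheeger ideal boundary conditions.

\section{The model cone}

Put $\ell_\kappa(\eps)=\eps^\kappa|\log\eps|^{1/2}$ for $0<\kappa\le1$, and note that $\eps\le C\ell_\kappa(\eps)$.

\begin{lemma}\label{lem:ode}
Suppose that $s\ge\frac12$ or $s\le\frac12-\kappa$. If $w\in L^2(0,r)$ vanishes near $r$ and $w'+sw/x=\varphi\in L^2$, then
\[
\|w\|_{x<\eps}\le C_\kappa(1+|s|)^{-1}\ell_\kappa(\eps)\|\varphi\| .
\]
\end{lemma}

\begin{proof}
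Extend $w$ and $\varphi$ by zero. If $s\ge\frac12$, the homogeneous solution $x^{-s}$ is not in $L^2$, so $w(x)/x=\int_0^1t^s\varphi(tx)\,dt$. For any $s$ we have $w(x)/x=-\int_1^\infty t^s\varphi(tx)\,dt$. For $s\ge\frac12$ and for $s\le-1$, Minkowski's inequality therefore gives Hardy's bound $\|w/x\|\le|s+\frac12|^{-1}\|\varphi\|$, which suffices. If $-1<s\le\frac12-\kappa$, the Cauchy--Schwarz inequality gives
\[
|w(x)|^2\le\|\varphi\|^2\int_x^1(t/x)^{1-2\kappa}\,dt\le\|\varphi\|^2x^{2\kappa-1}|\log x| ,
\]
and we integrate over $(0,\eps)$.
\end{proof}

Fix an iie metric $g_Z$ on a link $Z$, and consider the cone $(0,r)\times Z$ with metric $dx^2+x^2g_Z$. Let $d_C$ be the closure of $d$ on the span of the elementary forms (the case $h=0$). In the notation \eqref{eq:ab},
\begin{equation}\label{eq:dC}
d_C(a,b)=\big(x^{-1}d_Za,\ \pa_xa+x^{-1}(\bN-\tfrac f2)a-x^{-1}d_Zb\big).
\end{equation}
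Choose $\mu_0\in(0,1]$ so that the nonzero eigenvalues of $\Delta_Z$ are at least $\mu_0^2$. We may take $\kappa=\mu_0$ in general, and we take $\kappa=1$ when \eqref{eq:scaled} is assumed. The next result involves two nearby forms instead of one. This is what will absorb the term $xE$ in \eqref{eq:metric}.

\begin{proposition}\label{prop:cone}
Let $v=(a,b)\in\cD(d_C)$ and $\tilde v=(\tilde a,\tilde b)\in\cD(d_C^*)$ vanish near $x=r$, and suppose that
\[
M=\|d_Cv\|+\|d_C^*\tilde v\|+\|(v-\tilde v)/x\|<\infty .
\]
Then there are harmonic forms $\alpha\in W$ and $\beta\in W^\perp$ with
\[
\|\alpha\|+\|\beta\|\le CM,\qquad\|v-(\alpha,\beta)\|_{x<\eps}\le C\ell_\kappa(\eps)M ,
\]
where $C$ depends only on $\mu_0$.
\end{proposition}

\begin{proof}
Since $\|b-\tilde b\|_{x<\eps}\le\eps M$, it suffices to estimate $(a,\tilde b)$. Write $d_Cv=(P^1,P^2)$ and $d_C^*\tilde v=(Q^1,Q^2)$, and let a subscript $\psi$ denote the inner product on $Z$ with $\psi$. If $\psi$ has degree $n+f/2$, then in the sense of distributions on $(0,r)$,
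\begin{align}
a_{d_Z^*\psi}&=xP^1_\psi,&(\pa_x+n/x)a_\psi-x^{-1}b_{d_Z^*\psi}&=P^2_\psi&&\text{if }\psi\in\cD(d_Z^*),\label{eq:P}\\
\tilde b_{d_Z\psi}&=-xQ^2_\psi,&(\pa_x-n/x)\tilde b_\psi-x^{-1}\tilde a_{d_Z\psi}&=-Q^1_\psi&&\text{if }\psi\in\cD_Z.\label{eq:Q}
\end{align}
Indeed, \eqref{eq:P} holds for elementary forms by \eqref{eq:dC}, and passes to graph limits. For \eqref{eq:Q}, test $\tilde v$ against $d_C(0,\varphi\psi)$ and $d_C(\varphi\psi,0)$, with $\varphi\in\CIc(0,r)$.

By Theorem \ref{thm:main} for $Z$, the space $L^2\Lambda^*(Z)$ has a homogeneous orthonormal basis consisting of harmonic forms and of pairs $\psi,\psi^+$ with
\[
d_Z\psi=\mu\psi^+,\qquad d_Z^*\psi^+=\mu\psi,\qquad\mu\ge\mu_0 .
\]
We bound the components of $(a,\tilde b)$ in each block by the components of $P$, $Q$ and $(v-\tilde v)/x$ in the same block. Summing the squares then gives the result.

\emph{Pairs.} The left-hand equations give $\mu a_\psi=xP^1_{\psi^+}$ and $\mu\tilde b_{\psi^+}=-xQ^2_\psi$, which take care of these two components. The other two form a vector $w=(a_{\psi^+},\tilde b_\psi)$ satisfying
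\[
w'+\frac1x\begin{pmatrix}n+1&-\mu\\-\mu&-n\end{pmatrix}w
=\begin{pmatrix}P^2_{\psi^+}\\-Q^1_\psi\end{pmatrix}
+\frac\mu x\begin{pmatrix}(b-\tilde b)_\psi\\(\tilde a-a)_{\psi^+}\end{pmatrix}.
\]
The symmetric matrix has eigenvalues $s=\frac12\pm\lambda$, where $\lambda^2=(n+\frac12)^2+\mu^2$. We always have $\lambda\ge\mu_0$. Under \eqref{eq:scaled} we have $\lambda\ge1$, since $|n+\frac12|\ge1$ unless $n\in\{-1,-\frac12,0\}$, and \eqref{eq:scaled} covers these three cases. Thus $\lambda\ge\kappa$, and Lemma \ref{lem:ode} applies after an orthogonal diagonalization. The factor $\mu$ on the right is absorbed because $\mu\le1+|s|$.

\emph{Harmonic forms with $n\ne0$.} Here $a_\psi$ and $\tilde b_\psi$ satisfy scalar equations with $s=n$ and $s=-n$. Since $|n|\ge\frac12$, Lemma \ref{lem:ode} applies again.

\emph{Harmonic forms with $n=0$.} Here $a_\psi'=P^2_\psi$ and $\tilde b_\psi'=-Q^1_\psi$. Each of these two functions $w$ lies in $H^1(0,r)$ and vanishes near $r$, so
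\[
|w(0)|\le\|w'\|,\qquad\|w-w(0)\|_{x<\eps}\le\eps\|w'\| .
\]
The values at $0$ define $\alpha$ and $\beta$. If $\psi\in W^\perp$, then $a_\psi(0)=0$ for elementary forms, hence for their graph limits. So $\alpha\in W$. If $\psi\in W$, then $(\varphi\psi,0)$ is elementary even when $\varphi(0)\ne0$, and testing against it gives $\tilde b_\psi(0)=0$. So $\beta\in W^\perp$.
\end{proof}

\section{The de Rham operator}

With respect to the splitting $L^2=\ker d_\cW\oplus(\ker d_\cW)^\perp$, the operator $D=d_\cW+d_\cW^*$ has the form $\left(\begin{smallmatrix}0&A\\A^*&0\end{smallmatrix}\right)$, with $A$ closed and densely defined. Hence $D$ is self-adjoint,
\[
\|v\|_D^2:=\|v\|^2+\|Dv\|^2=\|v\|^2+\|dv\|^2+\|\delta v\|^2 ,
\]
and the spectral projections of $D^2$ commute with $d_\cW$ and $d_\cW^*$. A function in $\CIP$ preserves $\cD_\cW(d)$ and has bounded commutator with $d$. It therefore preserves $\cD(d_\cW^*)$ and acts boundedly on $\cD(D)$.

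Throughout this section $U$ is an adapted chart at a singular stratum.

\subsection{Regularity along a stratum}
Let $\ang{\cdot,\cdot}_0$ be the $L^2$ product of the translation invariant metric $g_0$. The products of $g$ and $g_1$ are $\ang{B\cdot,\cdot}_0$ and $\ang{B_1\cdot,\cdot}_0$. Here $B$ and $B_1$ are uniformly positive bundle maps, bounded with all their $y$-derivatives, and $B-B_1=O(x)$.

For $L^2$ forms $w,\zeta$ with compact support in $U$, we write $\delta_0w=\zeta$ if
\[
\ang{w,d\xi}_0=\ang{\zeta,\xi}_0\quad\text{for all }\xi\in\cE_c(U).
\]
If $v\in\cD(D)$ has compact support in $U$, then $v\in\cE_c(U)$ and $\delta_0(Bv)=B\delta v$.

\begin{lemma}\label{lem:tan}
Suppose that $v\in\cE_c(U)$, that $\delta_0w$ exists, and that $e=w-Bv\in H^1_y$. Then $v\in H^1_y$, and
\[
\|v\|_{H^1_y}\le CM,\qquad M=\|v\|+\|dv\|+\|\delta_0w\|+\|e\|_{H^1_y}.
\]
\end{lemma}

\begin{proof}
We use the norms of $g_0$. Let $\tau_t$ be pull-back by a small translation in the coordinate $y_i$, and let $\iota_i$ be contraction with $\pa_{y_i}$. Put
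\[
\nabla_t=\frac{\tau_t-1}t,\qquad K_t=\frac1t\int_0^t\iota_i\tau_\sigma\,d\sigma .
\]
These operators commute, $\|K_t\|\le1$, $\nabla_t^*=-\nabla_{-t}$, and $\|\nabla_{-t}v\|=\|\nabla_tv\|$. They act only on the factor $\eta$ of an elementary form, and there Cartan's formula gives
\[
\nabla_t=dK_t+K_td .
\]
Passing to graph limits, we see that $K_tv\in\cE_c(U)$ for small $t$ and that this identity holds on $v$. Consequently
\[
\ang{\nabla_tv,\nabla_tw}_0=\ang{K_tdv,\nabla_tw}_0-\ang{K_t\nabla_{-t}v,\delta_0w}_0
\le M\big(\|\nabla_tw\|+\|\nabla_tv\|\big).
\]
On the other hand $\nabla_tw=(\tau_tB)\nabla_tv+(\nabla_tB)v+\nabla_te$, and the last two terms have norm at most $CM$. The positivity of $B$ now gives $\|\nabla_tv\|^2\le CM(\|\nabla_tv\|+M)$. Thus $\|\nabla_tv\|\le CM$ uniformly as $t\to0$.
\end{proof}

\begin{corollary}\label{cor:smooth}
If $u$ is an eigenform of $D^2$ and $\chi\in\CIc(O)$, then $\chi u\in H^m_y$ for all $m$.
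\end{corollary}

\begin{proof}
Assume this for some $m\ge0$, for all $u$ and $\chi$. Put $v=\chi u$ and $w=Bv$. Since $du$ and $\delta u$ are also eigenforms, $v,w,dv,\delta_0w\in H^m_y$. Let $|\nu|=m$. Then $\pa_y^\nu v$ belongs to $\cE_c(U)$, being a graph limit of difference quotients. Testing against elementary forms gives $\delta_0\pa_y^\nu w=\pa_y^\nu\delta_0w$. By the Leibniz rule, $\pa_y^\nu w-B\pa_y^\nu v\in H^1_y$. Lemma \ref{lem:tan} gives $\pa_y^\nu v\in H^1_y$.
\end{proof}

\subsection{The asymptotic expansion}
The least nonzero eigenvalue of $\Delta_Z$ is $c^{-2}$, where $c$ is the best constant in the inequality $\operatorname{dist}(\omega,\ker d_Z)\le c\|d_Z\omega\|$. The metrics $g_Z(y)$ are uniformly equivalent, so one $\mu_0$ serves for all $y$. Let $\kappa=1$ if $g$ is suitably scaled, and $\kappa=\mu_0$ otherwise.

\begin{theorem}\label{thm:exp}
Let $v\in\cD(D)$ have compact support in $U$. There are $L^2$ forms $\alpha(v)$ and $\beta(v)$ on $\bbB$, valued in $W$ and $W^\perp$ respectively, such that $v_0=(\alpha(v),\beta(v))$ satisfies
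\begin{equation}\label{eq:exp}
\|v_0\|_{L^2(\bbB)}\le C\|v\|_D,\qquad\|v-v_0\|_{x<\eps}\le C\ell_\kappa(\eps)\|v\|_D .
\end{equation}
If $\kappa=1$ and $v\in H^3_y$, then $v_0\in H^1_y$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:tan}, $v$ and $w=Bv$ have $H^1_y$ norm at most $C\|v\|_D$. Write $d=d_y+d_C$, where $d_y=\sum dy_i\wedge\pa_{y_i}$ and $d_C$ acts, with the usual sign, on the coefficients of the forms $dy_I$. We check the hypotheses of Proposition \ref{prop:cone} on almost every cone.

Let $J$ be a mollifier in $y$. For every $y$ we have $Jv(y)\in\cD(d_C)$ and $d_CJv=Jdv-d_yJv$. This is clear for elementary forms, and it passes to graph limits. Let $J\to1$ along a sequence for which $Jv$ and the right-hand side converge for almost every $y$. Since $d_C$ is closed,
\[
v(y)\in\cD(d_C)\text{ for almost every }y,\qquad d_Cv=dv-d_yv .
\]

Next, test the equation $\delta_0w=B\delta v$ against $\varphi(y)\xi$, where $\varphi\in\CIc(\bbB)$ and $\xi$ is the product of some $dy_I$ with an elementary form on the cone. We get, for almost every $y$,
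\[
\ang{w(y),d_C\xi}_0=\ang{\zeta(y),\xi}_0,\qquad\zeta=B\delta v+\sum\iota_i\pa_{y_i}w .
\]
Since $d_C$ has a countable core, the exceptional set can be chosen independently of $\xi$. So for almost every $y$, the form $\tilde v=B_1^{-1}w$ lies in the domain of the adjoint of $d_C$ with respect to $g_Z(y)$, and $d_C^*\tilde v=B_1^{-1}\zeta$. Also $|v-\tilde v|\le Cx|v|$.

Apply Proposition \ref{prop:cone} to the components of $v(y)$ and $\tilde v(y)$ in a homogeneous orthonormal basis of $\Lambda^*T_y^*Y$. The resulting quantity $M(y)$ has $L^2$ norm at most $C\|v\|_D$. The function $v_0$ is measurable, because it is the almost everywhere limit of the averages $m_\eps=\eps^{-1}\int_0^\eps(a,b)\,dx$, where $v=(a,b)$. Integrating in $y$ gives \eqref{eq:exp}.

Finally suppose that $\kappa=1$ and $v\in H^3_y$. Then $\|m_\eps-v_0\|_{L^2}\le C\eps^{1/3}$ by \eqref{eq:exp}, and $\|m_\eps\|_{H^3}\le C\eps^{-1/2}$. The inequality $\|\cdot\|_{H^1}\le\|\cdot\|_{L^2}^{2/3}\|\cdot\|_{H^3}^{1/3}$ gives $\|m_\eps-m_{\eps/2}\|_{H^1}\le C\eps^{1/18}$. Hence $m_{2^{-j}}$ converges in $H^1_y$.
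\end{proof}

\section{$L^2$ cohomology and the Hodge theorem}

\subsection{Compactness}
\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
We show by induction on $j$ that $\chi:\cD(D)\to L^2$ is compact for every $\chi\in\CIP$ supported in $\hat X_j$. For $j=0$ this follows from interior elliptic regularity and Rellich's lemma. For $j>0$, a partition of unity lets us assume that $\chi$ is supported in an adapted chart at a stratum of depth $j$. Then $\rho_\eps\chi$ is supported in $\hat X_{j-1}$, so it is a compact operator. By \eqref{eq:exp},
\[
\|(\chi-\rho_\eps\chi)v\|\le C\big(\eps^{1/2}+\ell_\kappa(\eps)\big)\|v\|_D .
\]
Thus $\chi$ is a norm limit of compact operators. Taking $\chi=1$ shows that the self-adjoint operator $D$ has compact resolvent.

In particular $\ker D$ is finite dimensional and $L^2=\ker D\oplus\operatorname{ran}D$. The spaces $\ker D$, $\operatorname{ran}d_\cW$ and $\operatorname{ran}d_\cW^*$ are mutually orthogonal. Therefore
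\[
L^2=\ker D\oplus d\,\cD(D)\oplus\delta\,\cD(D),
\]
and the last two summands are closed and equal to $\operatorname{ran}d_\cW$ and $\operatorname{ran}d_\cW^*$. It follows that $\ker d_\cW=\ker D\oplus\operatorname{ran}d_\cW$. So the complex is Fredholm, with cohomology $\ker D$.
\end{proof}

\subsection{The boundary pairing}
Assume now that $g$ is suitably scaled, so that $\kappa=1$. In an adapted chart, let $\ang{\cdot,\cdot}_Y=\int\ang{\cdot,\cdot}_y\,dy$, extended to a pairing of $H^{-1}_y$ with $H^1_y$.

\begin{lemma}\label{lem:green}
Let $u\in L^2$ have compact support in $U$ and Cauchy data $(\alpha(u),\beta(u))$. Let $v$ be an eigenform of $D^2$ multiplied by a function in $\CIc(O)$. Along some sequence $\eps\to0$,
\[
\ang{d\rho_\eps\wedge u,v}\to\ang{\alpha(u),\beta(v)}_Y,\qquad
\ang{u,d\rho_\eps\wedge v}\to\ang{\beta(u),\alpha(v)}_Y .
\]
\end{lemma}

\begin{proof}
Let $c_j$ be the norm of $u$ over $\{2^{-j-1}<x<2^{-j}\}$. Since $\sum c_j^2<\infty$, we have $jc_j^2\to0$ along a subsequence. Take $\eps=2^{-j}$ along it. By Corollary \ref{cor:smooth} and Theorem \ref{thm:exp}, $v_0\in H^1_y$. In each of the two pairings we make three successive replacements.
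\begin{itemize}
\item Replace $g$ by $g_1$. Since $x\rho_\eps'$ is bounded, the error is $O(c_j)$.
\item Replace $v$ by $v_0$. By \eqref{eq:exp}, the error is $O(\eps^{-1}c_j\ell_1(\eps))=O(j^{1/2}c_j)$.
\item Replace $u$ by its Cauchy data. By \eqref{eq:cauchy} with $\theta=\frac34$, the error is at most $C\|\rho_\eps'\|_{L^2}\,\eps^{3/4}\|v_0\|_{H^1_y}=O(\eps^{1/4})$.
\end{itemize}
Since $dx\wedge(a,b)=(0,a)$ and $\int\rho_\eps'\,dx=1$, what remains is the asserted limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
When $\kappa=1$, summing \eqref{eq:exp} over dyadic shells shows that $v-v_0\in x^\theta L^2$ for all $\theta<1$. Hence $\cD(D)\subseteq\cD_\cW(d+\delta)$.

Conversely, let $u\in\cD_\cW(d+\delta)$. We show by induction on $j$ that $\chi u\in\cD(D)$ for every $\chi\in\CIP$ supported in $\hat X_j$. For $j=0$ this is interior elliptic regularity. For $j>0$, by a partition of unity it suffices to treat, at each point of depth $j$, the cut-off $\chi$ provided by the definition of $\cD_\cW(d+\delta)$. Put $u_1=\chi u$. By induction $\rho_\eps u_1\in\cD(D)$, so for every eigenform $v$ of $D$,
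\[
\ang{\rho_\eps u_1,Dv}-\ang{\rho_\eps(d+\delta)u_1,v}=\ang{d\rho_\eps\wedge u_1,v}-\ang{u_1,d\rho_\eps\wedge v}.
\]
On the right we may cut off $v$ outside the support of $u_1$ and apply Lemma \ref{lem:green}. Both limits vanish, because each pairs a form valued in $W$ with one valued in $W^\perp$. Hence $\ang{u_1,Dv}=\ang{(d+\delta)u_1,v}$. By part (i) the eigenforms span a core of $D$, so $u_1\in\cD(D^*)=\cD(D)$. This completes the induction, and taking $\chi=1$ gives $u\in\cD(D)$.

Finally, the spectral projections of $D^2$ commute with $d_\cW$, so $\cD(D)$ is a core for $d_\cW$.
\end{proof}

Theorem \ref{thm:main} is now proved at depth $k$, and so at every depth. The two remarks that follow are not needed for the proof.

\begin{remark}
Part (ii) identifies $\cD_\cW(d)$ with the graph closure used in \cite[\S1.2]{ALMP}. In \cite[\S5]{ALMP} this domain is also described stratum by stratum: a form is modified by a graph limit of forms in the domain that vanish near the stratum, so that it has Cauchy data, and then $\alpha$ is required to take values in $W$. To see directly that this gives our domain, let $u$ have compact support in $U$, be a section of $\cE$ off $Y$, satisfy $u,du\in L^2$, and have Cauchy data.

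If $\alpha(u)$ is valued in $W$, Lemma \ref{lem:green} gives $\ang{du,v}=\ang{u,\delta v}$ for all eigenforms $v$. These span a core of $d_\cW^*$, so $u\in\cD_\cW(d)$. Conversely, let $u=(a,b)\in\cD_\cW(d)$, $\psi\in W_0^\perp$ and $\varphi\in\CIc(\bbB)$, and define $a_\psi$ using $g_Z(0)$. The function $x\mapsto\int\varphi\,a_\psi\,dy$ lies in $H^1$ and vanishes at $0$, since this holds for elementary forms and passes to graph limits. Thus $\alpha(u)_\psi=0$ for all such $\psi$, which says that $\alpha(u)$ is valued in $W$.
\end{remark}

\begin{remark}
Poincar\'e duality on Cheeger spaces also follows. Suppose that $X$ is oriented and that $\cW$ is self-dual, that is, the Hodge star of each link exchanges $W$ and $W^\perp$. The star of $g$ differs from that of $g_1$ by $O(x)$. Up to signs, the latter exchanges $a$ and $b$ and applies the stars of $Y$ and $Z$. By Theorem \ref{thm:exp}, $*$ maps $\cD(D)$ into $\cD_\cW(d+\delta)=\cD(D)$. It therefore preserves $\cH^*_\cW(\hat X)$, and the pairing $\int_Xu\wedge v$ is non-degenerate on this space.
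\end{remark}

\begin{thebibliography}{ABLMP}

\bibitem[A]{A} P. Albin, \emph{On the Hodge theory of stratified spaces}, arXiv:1603.04106.

\bibitem[ABLMP]{ABLMP} P. Albin, M. Banagl, E. Leichtnam, R. Mazzeo and P. Piazza, \emph{Refined intersection homology on non-Witt spaces}, J. Topol. Anal. 7 (2015); arXiv:1308.3725.

\bibitem[ALMP1]{ALMP0} P. Albin, E. Leichtnam, R. Mazzeo and P. Piazza, \emph{The signature package on Witt spaces}, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012), 241--310.

\bibitem[ALMP2]{ALMP} P. Albin, E. Leichtnam, R. Mazzeo and P. Piazza, \emph{Hodge theory on Cheeger spaces}, J. Reine Angew. Math. 744 (2018); arXiv:1307.5473. Numbering refers to the arXiv text.

\bibitem[AC]{AC} J. A. \'Alvarez L\'opez and M. Calaza, \emph{Witten's perturbation on strata}, Asian J. Math. 21 (2017); arXiv:1205.0348.

\bibitem[BL]{BL} J. Br\"uning and M. Lesch, \emph{Hilbert complexes}, J. Funct. Anal. 108 (1992), 88--132.

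\bibitem[BS]{BS} J. Br\"uning and R. Seeley, \emph{An index theorem for first order regular singular operators}, Amer. J. Math. 110 (1988), 659--714.

\bibitem[C1]{C1} J. Cheeger, \emph{On the spectral geometry of spaces with cone-like singularities}, Proc. Nat. Acad. Sci. U.S.A. 76 (1979), 2103--2106.

\bibitem[C2]{C2} J. Cheeger, \emph{On the Hodge theory of Riemannian pseudomanifolds}, Proc. Sympos. Pure Math. 36, Amer. Math. Soc., 1980, 91--146.

\bibitem[HLV]{HLV} L. Hartmann, M. Lesch and B. Vertman, \emph{On the domain of Dirac and Laplace type operators on stratified spaces}, J. Spectr. Theory 8 (2018); arXiv:1709.01636.

\bibitem[KP]{KP} P. Kuhn and D. Pauly, \emph{Regularity results for generalized electro-magnetic problems}, Analysis 30 (2010); arXiv:1105.4091.

\bibitem[W]{W} C. Weber, \emph{Regularity theorems for Maxwell's equations}, Math. Methods Appl. Sci. 3 (1981), 523--536.

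\end{thebibliography}
\end{document}
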